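# Lovász theorems for modal languages from one matching lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comer characterized equivalence in graded, hybrid and positive-existential modal logic by homomorphism counts. He also showed that basic modal logic has no such characterization over any semiring. We give short proofs of all these results, including the infinite systems, the depth bounds, and the backward and global modalities. Homomorphism counts are closed under multiplication, and so are truth values of formulas. One elementary lemma therefore applies to both, and neither has to be translated into the other. The only outside result used is König's lemma.

## 1. Known results and what is new

Lovász [11] proved that homomorphism counts determine a finite structure up to isomorphism. Dvořák [9], and later Dell, Grohe and Rattan [8], showed that counts from trees capture colour refinement on finite undirected graphs.

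Dawar, Jakl and Reggio [7, Theorem 31] proved the analogue for graded modal logic on finite systems, using game comonads and a categorical Lovász theorem. Reggio [12] extended homomorphism counting to finitely branching infinite trees. The positive-existential case with forward modalities follows from work of Abramsky and Shah [1]. Theorems 1–4 below are the main results of Comer [6].

**The contribution here is the proof.** The table shows what it replaces.

| Result | Proof in [6] | Proof here |
|---|---|---|
| Graded logic | The Lovász-type theorem of [4], lifting of homomorphisms to unravellings, characteristic formulas, unravelling invariance | The matching lemma and one recursion |
| Hybrid logic | The theorem of [4], the expressive completeness theorem of [3], a limit argument | The same lemma, one explicit sentence, a limit argument |
| Backward and global modalities | Three separate reductions through expanded signatures | No separate proof |
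| Impossibility | Eventual periodicity in semirings and a case analysis | A short calculation giving $1+1=1$ |

The argument also needs less than Dvořák's direct method for graphs. That method makes two translations: from formulas to linear combinations of counts, and from counts to formulas. We make neither, because the lemma applies to the formulas themselves.

Several ingredients are old. The matching lemma is a form of Dedekind's independence of characters, and its proof is the interpolation used for homomorphism counts in [5, 9, 10]. The recursion in Section 4 is that of graded bisimilarity [2, 13]. The use of quotients and mutual injections in Section 5 is Lovász's idea [11].

## 2. Definitions and statements

Fix finite sets of *letters* $p$ (unary symbols) and *actions* $R$ (binary symbols). A *system* is a structure in this signature, possibly infinite. Its *facts* are the true statements $p(x)$ and $R(x,y)$. A *pattern* is a finite system with a distinguished state, its *root*. Isomorphisms of rooted structures preserve roots.

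For a pattern $T$ and a state $a$ of a system $M$, let $\mathrm{Hom}(T,a)$ be the set of fact-preserving maps $T\to M$ that send the root to $a$. Write
$$T(a)=|\mathrm{Hom}(T,a)|.$$

### Directions

For a state $x$ of $M$, put
$$R[x]=\{y:R(x,y)\},\qquad R^-[x]=\{y:R(y,x)\},\qquad U[x]=M.$$
Fix a set $D$ of *directions* in one of the three ways below. A system is *$D$-finite* if $d[x]$ is finite for every $d\in D$ and every state $x$.

| Mode | $D$ | $D$-finite means |
|---|---|---|
| forward | all $R$ | image-finite |
| two-way | all $R$ and $R^-$ | degree-finite |
| global | all $R$, and $U$ | finite |

A *walk* of length $j$ is a sequence $x_0d_1x_1\cdots d_jx_j$ with $d_i\in D$ and $x_i\in d_i[x_{i-1}]$. Homomorphisms send walks to walks. For $k\in\mathbb N\cup\{\infty\}$ we define two rooted structures.

- The *ball* $B_k(a)$ is the subsystem induced on the states reached from $a$ by walks of length at most $k$. Thus $B_\infty(a)$ is the subsystem generated by $a$.
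- The *unravelling* $\mathrm{unr}_k(a)$ is the tree of those walks. Each walk carries the letters of its last state, and there is a $d$-edge from $w$ to $wdx$.

A pattern is *generated* if each of its states is reached by a walk from the root. In the three modes, this means point-generated, connected, and arbitrary, respectively.

### Trees

Let $1$ be the one-state pattern with no facts. Let $p$ also denote the one-state pattern whose only fact is the letter $p$.

The *product* $TT'$ glues $T$ and $T'$ at their roots. If $T$ has root $c$, the pattern $dT$ adds a new root $r$. It also adds the fact $R(r,c)$ if $d=R$, the fact $R(c,r)$ if $d=R^-$, and no fact if $d=U$. Restricting homomorphisms to the parts gives
$$(TT')(a)=T(a)\,T'(a),\qquad (dT)(a)=\sum_{x\in d[a]}T(x).\tag{1}$$

Put $\mathcal T_{-1}=\emptyset$. Let $\mathcal T_k$ consist of all finite products, including $1$, of letters and of patterns $dT$ with $d\in D$ and $T\in\mathcal T_{k-1}$. Put $\mathcal T_\infty=\bigcup_k\mathcal T_k$.

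These are the classes used in [6]. Indeed, a connected acyclic pattern is the product of the letters at its root and one factor $dT$ for each edge at its root. Conversely, products and the operations $R,R^-$ preserve being connected and acyclic. So in two-way mode, $\mathcal T_k$ consists of the connected acyclic patterns of depth at most $k$. In forward mode all edges point away from the root, and we get the directed trees of depth at most $k$.

A *forest* is a disjoint union of directed trees $T_0,\dots,T_n$, rooted at the root of $T_0$. It equals $T_0(UT_1)\cdots(UT_n)$. Forests are closed under products and the operations $R,U$. So in global mode, $\mathcal T_\infty$ is the class of forests.

### Logics

Identify a formula with its truth value, a $\{0,1\}$-valued function on states. For $n\ge1$, the graded modality is defined by
$$(\Diamond_d^{\ge n}\varphi)(a)=1\iff\sum_{x\in d[a]}\varphi(x)\ge n.\tag{2}$$
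Write $\Diamond_d=\Diamond_d^{\ge1}$ and $\Box_d=\neg\Diamond_d\neg$.

Put $\mathcal L_{-1}=\emptyset$. Let $\mathcal L_k$ consist of the Boolean combinations of $\top$, letters, and formulas $\Diamond_d^{\ge n}\varphi$ with $d\in D$ and $\varphi\in\mathcal L_{k-1}$. These are the *graded* formulas of depth at most $k$. Put $\mathcal L_\infty=\bigcup_k\mathcal L_k$.

*Positive-existential* formulas use only $\top$, letters, $\wedge$, $\vee$ and the $\Diamond_d$.

*Hybrid* formulas may also use $\neg$, state variables $x$, and the operators ${\downarrow}x$ and $@_x$. A variable is true exactly at the state assigned to it. The operator ${\downarrow}x$ assigns the current state to $x$, and $@_x$ moves evaluation to the state assigned to $x$. A *sentence* has no free variables.

*Conventions.* As in the proofs in [6], $\top$ is a formula and each edge of a tree carries exactly one action. Accordingly, our walks record their directions, whereas the printed definition of unravelling in [6] records only states. With several actions this is necessary: graded formulas cannot tell whether an $R$-successor and an $R'$-successor coincide.

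### The theorems

In Theorems 1–3, $a$ and $b$ are states of $D$-finite systems $M$ and $N$. The mode is arbitrary, and $k\in\mathbb N\cup\{\infty\}$.

**Theorem 1 (graded logic).** *The following are equivalent:*

1. *$T(a)=T(b)$ for all $T\in\mathcal T_k$;*
2. *$\mathrm{unr}_k(a)\cong\mathrm{unr}_k(b)$;*
3. *$a$ and $b$ satisfy the same formulas of $\mathcal L_k$.*

**Theorem 2 (hybrid logic).** *The following are equivalent:*

1. *$T(a)=T(b)$ for all generated patterns $T$;*
2. *$B_\infty(a)\cong B_\infty(b)$;*
3. *$a$ and $b$ satisfy the same hybrid sentences.*

**Theorem 3 (positive-existential logic).** *The states $a$ and $b$ satisfy the same positive-existential formulas of depth at most $k$ if and only if $T(a)>0\Leftrightarrow T(b)>0$ for all $T\in\mathcal T_k$.*

The last theorem concerns forward mode. A *directed simulation* between rooted systems is a relation $Z$ that relates the roots and satisfies the following whenever $xZy$:

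- every letter true at $x$ is true at $y$;
- for each action $R$, every $x'\in R[x]$ has some $y'\in R[y]$ with $x'Zy'$, and every $y'\in R[y]$ has some $x'\in R[x]$ with $x'Zy'$.

It is a *bisimulation* if related states have the same letters. To count *in a semiring $S$* is to apply the semiring homomorphism $\mathbb N\to S$ given by $n\mapsto n\cdot1_S$.

**Theorem 4 (impossibility).** *Suppose there is at least one action. Let $\approx$ be a relation on finite rooted systems that is implied by bisimilarity and implies the existence of directed simulations in both directions. There is no semiring $S$ and class $\mathcal C$ of patterns for which $\approx$ coincides with equality in $S$ of all counts from $\mathcal C$. The same holds for equivalence in basic modal logic, and in its negation-free fragment with $\Diamond$ and $\Box$.*

## 3. The matching lemma

Call a family $F$ of integer-valued functions on a set $X$ *multiplicative* if it contains the constant $1$ and is closed under products. Write $x\sim_F y$ if $f(x)=f(y)$ for all $f\in F$.

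**Lemma.** *Let $F$ be multiplicative and let $A,B\subseteq X$ be finite. Then*
$$\sum_{x\in A}f(x)=\sum_{x\in B}f(x)\quad\text{for all }f\in F$$
*if and only if there is a bijection $\pi:A\to B$ with $x\sim_F\pi(x)$ for all $x\in A$.*

*Proof.* Such a bijection clearly gives equal sums. Conversely, fix $x\in A\cup B$. For each $y\in A\cup B$ with $y\not\sim_F x$, choose $f_y\in F$ with $f_y(x)\ne f_y(y)$. The function
$$g(z)=\prod_y\bigl(f_y(z)-f_y(y)\bigr)$$
is a linear combination of members of $F$, so it has the same sum over $A$ as over $B$. On $A\cup B$, it equals the nonzero constant $g(x)$ on the class of $x$ and vanishes elsewhere. Hence every class has as many elements in $A$ as in $B$. ∎

## 4. Proof of Theorem 1

Let $X$ be the disjoint union of the state sets of $M$ and $N$, with each $d[x]$ computed in its own system. Let $(F_k)$ be **either** $(\mathcal T_k)$ **or** $(\mathcal L_k)$, viewed as families of functions on $X$. In both cases $F_k$ is multiplicative, by gluing or by conjunction. Write $\sim_k$ for $\sim_{F_k}$.

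Let $k\ge1$, with $\infty-1=\infty$. In both cases, $u\sim_k v$ holds exactly when $u$ and $v$ have the same letters and
$$\sum_{x\in d[u]}f(x)=\sum_{x\in d[v]}f(x)\qquad\text{for all }d\in D\text{ and }f\in F_{k-1}.$$
For trees, this is because by (1) the members of $\mathcal T_k$ are the products of letters and these sums. For formulas, it is because by (2) the members of $\mathcal L_k$ are the Boolean combinations of letters and of statements that one of these sums is at least $n$.

By the lemma, in both cases:

> $(*)$ $u\sim_k v$ if and only if $u$ and $v$ have the same letters and, for each $d\in D$, there is a bijection $\pi:d[u]\to d[v]$ with $x\sim_{k-1}\pi(x)$ for all $x\in d[u]$.

Isomorphism of depth-$k$ unravellings also obeys $(*)$, since the subtrees at the $d$-children of the root of $\mathrm{unr}_k(u)$ are copies of $\mathrm{unr}_{k-1}(x)$ for $x\in d[u]$. At $k=0$, all three relations say that the letters agree. By induction they coincide for every finite $k$.

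Now let $k=\infty$. By the finite case, conditions 1 and 3 are equivalent, and condition 2 implies them by restriction to each finite depth.

If $a\sim_\infty b$, build an isomorphism of unravellings level by level, starting with the roots. Suppose a walk $w$ ending in $u$ has been sent to a walk $w'$ ending in $v\sim_\infty u$. For each $d$, take $\pi$ from $(*)$ and send $wdx$ to $w'd\,\pi(x)$. This matches the children bijectively, and matched walks again end in $\sim_\infty$-equivalent states. ∎

## 5. Proof of Theorem 2

A homomorphism in $\mathrm{Hom}(T,a)$, where $T$ is generated and has $n$ states, has its image in the finite ball $B_n(a)$. So $T(a)$ is finite and depends only on $B_\infty(a)$. Likewise, evaluating a hybrid sentence at $a$ only visits and names states of $B_\infty(a)$. Thus condition 2 implies conditions 1 and 3.

For the converses, fix a finite $k$ and let $T=B_k(a)$, a generated pattern. We show that either condition gives an **injective** member of $\mathrm{Hom}(T,b)$.

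*Assume condition 1.* For a set $E$ of pairs of states of $T$ and a map $h$ defined on $T$, let $f_E(h)=1$ if $h(u)=h(v)$ for all $(u,v)\in E$. Otherwise let $f_E(h)=0$. This family is multiplicative, since $f_\emptyset=1$ and $f_Ef_{E'}=f_{E\cup E'}$.

Let $T/E$ be the pattern obtained by identifying the pairs in $E$. It is generated, so
$$\sum_{h\in\mathrm{Hom}(T,a)}f_E(h)=(T/E)(a)=(T/E)(b)=\sum_{h\in\mathrm{Hom}(T,b)}f_E(h).$$
The lemma matches the inclusion $T\to M$ with a member of $\mathrm{Hom}(T,b)$ that identifies the same pairs of states. That member is injective.

*Assume condition 3.* List the states of $T$ as $v_0=a,v_1,\dots,v_n$ in order of distance from $a$. For $i\ge1$, choose $j(i)<i$ and $d_i\in D$ with $v_i\in d_i[v_{j(i)}]$. Let $\delta$ be the conjunction of

- $@_{x_i}p$ for each fact $p(v_i)$ of $T$;
- $@_{x_i}\Diamond_Rx_j$ for each fact $R(v_i,v_j)$ of $T$;
- $@_{x_i}\neg x_j$ for all $i\ne j$.

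The sentence
$${\downarrow}x_0\;@_{x_{j(1)}}\Diamond_{d_1}{\downarrow}x_1\;\cdots\;@_{x_{j(n)}}\Diamond_{d_n}{\downarrow}x_n\;\delta$$
holds at $a$, with witnesses $v_i$. So it holds at $b$, with some witnesses $w_0=b,w_1,\dots,w_n$. By $\delta$, the map $v_i\mapsto w_i$ is an injective homomorphism.

*Conclusion.* Homomorphisms preserve walks, so in either case we have an injective homomorphism $B_k(a)\to B_k(b)$. By symmetry there is one in the other direction. The two finite balls therefore have equally many states and equally many facts, so these injections are isomorphisms.

Thus for each $k$ the set of isomorphisms $B_k(a)\to B_k(b)$ is finite and nonempty. Each of them restricts to an isomorphism of the smaller balls. König's lemma gives a chain of them, one for each $k$, whose union is an isomorphism $B_\infty(a)\to B_\infty(b)$. ∎

## 6. Proof of Theorem 3

This is the usual correspondence between conjunctive queries and patterns, as in [6]. Read $1$ as $\top$, product as $\wedge$, and $d$ as $\Diamond_d$. The expressions defining members of $\mathcal T_k$ then become exactly the disjunction-free positive-existential formulas of depth at most $k$.

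By (1) and induction, such a formula holds at a state exactly when its pattern has nonzero count there. Since $\wedge$ and $\Diamond_d$ distribute over $\vee$, every positive-existential formula of depth at most $k$ is equivalent to a disjunction of these formulas. ∎

## 7. Proof of Theorem 4

For $n\ge1$, let $K_n$ be the rooted system with $n$ states in which every possible fact holds. Obtain $L$ from $K_1$ by adding a state $z$ and a single fact, an $R$-edge from the root to $z$.

The total relation is a bisimulation between any two $K_n$. By induction on formulas, all their states satisfy the same basic modal formulas.

There is no directed simulation from $L$ to $K_1$: it would relate $z$, which has no successor, to a state that has one. Also, $\Box_R\Diamond_R\top$ holds at the root of $K_1$ and fails at the root of $L$.

So every relation in the theorem relates all the $K_n$ and separates $L$ from $K_1$. Counting at the roots, it suffices to prove the following.

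> If a pattern $T$ satisfies $T(K_n)=T(K_1)$ in $S$ for all $n\ge1$, then $T(L)=T(K_1)$ in $S$.

Let $T$ have $e+1$ states. As integers, $T(K_n)=n^e$, and $T(L)\ge1$ because $L$ contains $K_1$. If $e=0$, then $T(L)=1=T(K_1)$.

Suppose $e\ge1$. The hypothesis says that $n^e=1$ in $S$ for every $n\ge1$. Let $m$ be the positive integer $2^e-1$. In $S$ we have
$$m+1=1\quad\Longrightarrow\quad 2m=m\quad\Longrightarrow\quad 2=1.$$
The first step adds the natural number $m-1$ to both sides. The second multiplies by $m^{e-1}$ and uses $m^e=1$. Hence every positive integer equals $1$ in $S$, and so $T(L)=T(K_1)$ in $S$. ∎
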